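\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remarks}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\caap}{cap}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Level sets of Hilbert--Schmidt symbols]
{Level sets of Hilbert--Schmidt symbols on the Dirichlet space:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
El-Fallah, Kellay, Shabankhah and Youssfi found the optimal capacitary
condition satisfied by the level sets of a symbol whose composition
operator is Hilbert--Schmidt on the Dirichlet space. We give short
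proofs of the condition and of its optimality, starting from the
definition of capacity and using no theorem of potential theory.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the boundary behavior of the symbols of
Hilbert--Schmidt composition operators on the Dirichlet space. The book
\cite{EKMR} is a general reference for this space. Earlier work on the
question includes \cite{GG,EKSY,LLQR,BEKM}.

Write $\DD$ for the open unit disc, $\TT$ for the unit circle, $A(\DD)$
for the disc algebra, and $dA=dx\,dy/\pi$. A holomorphic function
$f(z)=\sum a_nz^n$ on $\DD$ lies in the Dirichlet space $\cD$ when
$$
\cD(f):=\int_\DD|f'|^2\,dA=\sum_{n\ge1}n|a_n|^2
$$
is finite, and then $\|f\|_\cD^2=|f(0)|^2+\cD(f)$.

To a holomorphic map $\varphi:\DD\to\DD$ we attach the operator
$C_\varphi f=f\circ\varphi$ and the level sets
$$
E_\varphi(s)=\{\zeta\in\TT:\ \varphi(\zeta)\text{ exists and }
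|\varphi(\zeta)|\ge s\},\qquad 0<s\le1,
$$
where $\varphi(\zeta)$ is the radial limit. The main result of
El-Fallah, Kellay, Shabankhah and Youssfi
\cite[Theorems 3.4 and 3.6]{EKSY} has two halves. The first says that
if $C_\varphi$ is Hilbert--Schmidt on $\cD$, then the logarithmic
capacity of $E_\varphi(s)$ is integrable against
$\frac1{1-s}\log\frac1{1-s}$. The second says that this weight cannot
be improved, even for symbols in $A(\DD)$ with a prescribed contact set
$E_\varphi(1)$.

The proofs in \cite{EKSY} rest on the strong-type capacitary
inequality, on its converse \cite{EKR}, and on further results of
\cite{GG} and \cite{BC}. Here both halves are proved in full, as
Theorems \ref{decay} and \ref{sharp}, without any of these. The first
half comes from Parseval's formula and a truncation made inside the
disc. The second comes from minimizing a continuous quadratic form over
probability measures. The origins of the ideas are indicated as they
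appear.

\section{Two lemmas on capacity}

The energy of a probability measure $\mu$ on $\TT$ and the logarithmic
capacity of a Borel set $F\subset\TT$ are
$$
I(\mu)=1+\sum_{n\ge1}\frac{|\widehat\mu(n)|^2}{n},
\qquad
\caap(F)=\sup_\mu\frac1{I(\mu)}.
$$
The supremum is over probability measures with compact support in $F$,
and $\caap(\emptyset)=0$. Thus $\caap$ is monotone and at most $1$. The
normalization of \cite{EKSY} differs slightly, with no effect on the
results; see Remarks \ref{remarks}.

Our first lemma bounds capacity from above. It is classical in
substance, being Dirichlet's principle combined with Beurling's use of
the Cauchy--Schwarz inequality \cite{B}. What matters is that $v$ need
not be harmonic.

\begin{lem}\label{upper}
Let $v:\DD\to[0,1]$ be smooth, with $v(z)=0$ for $|z|\le1/2$. If
$\lim_{r\to1}v(r\zeta)=1$ at every point $\zeta$ of a Borel set
$F\subset\TT$, then
$$
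\caap(F)\le\int_\DD|\nabla v|^2\,dA.
$$
\end{lem}

\begin{proof}
Write $v(re^{i\theta})=\sum_{n\in\ZZ}v_n(r)e^{in\theta}$. By Parseval's
formula,
$$
\int_\DD|\nabla v|^2\,dA=2\sum_{n\in\ZZ}b_n,
\qquad
b_n=\int_{1/2}^1\Big(r|v_n'(r)|^2+\frac{n^2}{r}|v_n(r)|^2\Big)\,dr.
$$
Let $1/2<R<1$. Since $v_n(1/2)=0$, we have
$$
|n|\,|v_n(R)|^2\le\int_{1/2}^R2|n|\,|v_n|\,|v_n'|\,dr\le b_n,
\qquad
|v_0(R)|^2\le b_0\int_{1/2}^1\frac{dr}r\le b_0.
$$
If $\mu$ is a probability measure on $F$, the Cauchy--Schwarz
inequality with weights $\max(1,|n|)$ therefore gives
$$
\Big(\int v(R\zeta)\,d\mu(\zeta)\Big)^2
=\Big|\sum_{n\in\ZZ}v_n(R)\,\overline{\widehat\mu(n)}\Big|^2
\le 2I(\mu)\sum_{n\in\ZZ}b_n .
$$
As $R\to1$, the left side tends to $1$ by dominated convergence. Hence
$1/I(\mu)\le\int_\DD|\nabla v|^2\,dA$.
\end{proof}

The second lemma supplies functions that are large near a set $E$ of
capacity zero. Such functions are usually obtained from the equilibrium
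measures of neighborhoods of $E$ by means of Frostman's theorem; see
\cite{C,EKR,EKMR,LLQR}. We keep the set $E$ and dilate the kernel
instead. The kernel is then continuous, so the classical first
variation argument applies at every point of $E$, and the potential is
holomorphic across $\TT$. Energies of dilated kernels also appear in
the work of Chalmoukis and Hartz \cite{CH1,CH2}.

\begin{lem}\label{block}
Let $E\subset\TT$ be closed and nonempty, with $\caap(E)=0$. There are
arbitrarily large numbers $M$ for which one can find $f\in A(\DD)$ and
a closed set $K$, $E\subset K\subset\TT$, such that
\begin{enumerate}
\item[(a)] $\cD(f)\le M$;
\item[(b)] $|\Im f(z)|\le\pi/2$ and
$0<\Re f(z)\le\log\big(2e/\dist(z,E)\big)$ for $z\in\overline\DD$;
\item[(c)] $\Re f\ge M/2$ on $K$, and $\caap(K)\ge1/(4M)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<r<1$, the function
$$
I_r(\mu)=\iint\log\frac{e}{|1-r\zeta\bar\xi|}\,d\mu(\zeta)\,d\mu(\xi)
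=1+\sum_{n\ge1}r^n\frac{|\widehat\mu(n)|^2}{n}
$$
is continuous on the weak-$*$ compact set of probability measures on
$E$. Let $M_r$ be its minimum. Then $M_r$ increases to $\infty$ as
$r\to1$. Otherwise, for some $C$, the nested compact sets
$\{I_r\le C\}$ would all be nonempty. A measure in their intersection
would have $I(\mu)\le C$, contrary to $\caap(E)=0$.

Fix any $r\ge1/2$ with $M:=M_r\ge2$, let $\mu$ be a minimizer, and put
$$
f(z)=\int\log\frac{e}{1-rz\bar\xi}\,d\mu(\xi)
=1+\sum_{n\ge1}\frac{r^n\widehat\mu(n)}{n}\,z^n,\qquad |z|<1/r.
$$
The series gives (a). The integral gives (b), because for $|z|\le1$ the
number $1-rz\bar\xi$ has positive real part and modulus less than $2$,
and
$$
|\xi-z|\le|\xi-rz|+(1-r)\le2|1-rz\bar\xi|.
$$

For $\zeta\in E$, the minimality of $\mu$ yields
\begin{equation}\label{variation}
0\le\frac{d}{d\varepsilon}\Big|_{\varepsilon=0^+}
I_r\big((1-\varepsilon)\mu+\varepsilon\delta_\zeta\big)
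=2\big(\Re f(\zeta)-M\big).
\end{equation}
Let $t=1-r$ and $K=\{e^{i\theta}\zeta:\zeta\in E,\ |\theta|\le t\}$.
Since $|f'|\le1/t$ on $\TT$, we get $\Re f\ge M-1\ge M/2$ on $K$.

Finally, let $\sigma$ be the average of the rotations of $\mu$ through
the angles $|\theta|\le t$. It is a probability measure on $K$, and
$\widehat\sigma(n)=\widehat\mu(n)\sin(nt)/(nt)$. For $n\le1/t$ we have
$r^n\ge(1-t)^{1/t}\ge1/4$, so
$$
I(\sigma)\le1+\sum_{1\le n\le1/t}\frac{|\widehat\mu(n)|^2}{n}
+\sum_{n>1/t}\frac1{n^3t^2}
\le1+4(M-1)+\Big(t+\frac12\Big)\le4M.
$$
This proves (c).
\end{proof}

\section{Hilbert--Schmidt symbols}

For a holomorphic map $\varphi:\DD\to\DD$, set
$$
\cH(\varphi)=\int_\DD\frac{|\varphi'|^2}{(1-|\varphi|^2)^2}\,dA
=\sum_{n\ge1}\frac{\cD(\varphi^n)}{n}.
$$
It is well known that $C_\varphi$ is Hilbert--Schmidt on $\cD$ exactly
when $\cH(\varphi)<\infty$. Indeed, for the orthonormal basis $e_0=1$,
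$e_n=z^n/\sqrt n$, we have
$$
\sum_{n\ge0}\|e_n\circ\varphi\|_\cD^2
=1+\log\frac1{1-|\varphi(0)|^2}+\cH(\varphi),
$$
and if this sum is finite, then $C_\varphi$ is bounded by the
Cauchy--Schwarz inequality.

We shall use the variable $x=\log\frac1{1-s}$, for which
$dx=ds/(1-s)$, and the nonincreasing function
$$
c_\varphi(x)=\caap\big(E_\varphi(1-e^{-x})\big),\qquad x>0.
$$

Gallardo-Guti\'errez and Gonz\'alez \cite{GG} proved that
$\caap(E_\varphi(1))=0$ when $C_\varphi$ is Hilbert--Schmidt. The
following refinement is \cite[Theorem 3.4]{EKSY}. There it is obtained
by applying the strong-type inequality to two auxiliary functions on
$\TT$, which lie in the harmonic Dirichlet space by \cite{GG}. (For a
proof of that inequality, see \cite{EKMR1}.) We apply Maz'ya's idea of
truncation \cite{M,AH} directly to $\log\frac1{1-|\varphi|}$ in $\DD$,
which makes both steps unnecessary.

\begin{thm}\label{decay}
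Let $\varphi:\DD\to\DD$ be holomorphic, with $C_\varphi$
Hilbert--Schmidt on $\cD$. Then
\begin{equation}\label{condition}
\int_0^1\frac{\caap(E_\varphi(s))}{1-s}\,\log\frac1{1-s}\,ds<\infty.
\end{equation}
\end{thm}

\begin{proof}
The integral equals $\int_0^\infty c_\varphi(x)\,x\,dx$. Fix a smooth
function $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1/2]$ and
to $1$ on $[1,\infty)$, and put
$$
u=\log\frac1{1-|\varphi|},\qquad v_x=\chi(u/x)\quad(x>0).
$$
Each $v_x$ vanishes near the zeros of $\varphi$, so it is smooth on
$\DD$. It has radial limit $1$ on $E_\varphi(1-e^{-x})$. If
$x>x_0:=2\max_{|z|\le1/2}u(z)$, it also vanishes for $|z|\le1/2$.

Where $\varphi\ne0$, the substitution $y=u/x$ gives
$$
\int_0^\infty|\nabla v_x|^2\,x\,dx
=|\nabla u|^2\int_0^\infty\chi'(u/x)^2\,\frac{dx}x
=\frac{C\,|\varphi'|^2}{(1-|\varphi|)^2},
$$
with $C=\int_{1/2}^1\chi'(y)^2\,dy/y$. Where $\varphi=0$, the left side
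is zero. By Lemma \ref{upper} and Tonelli's theorem,
$$
\int_{x_0}^\infty c_\varphi(x)\,x\,dx
\le\int_\DD\int_0^\infty|\nabla v_x|^2\,x\,dx\,dA
\le4C\,\cH(\varphi)<\infty.
$$
The integral over $(0,x_0)$ is finite because $c_\varphi\le1$.
\end{proof}

We turn to optimality, which is \cite[Theorem 3.6]{EKSY}. The original
proof builds a gauge from $h$ and the capacities of the neighborhoods
of $E$, and applies to it the converse of the strong-type inequality
\cite{EKR}. Continuity is then obtained by modifying that construction
in the manner of Brown and Cohn \cite{BC}. Lef\`evre, Li, Queff\'elec
and Rodr\'iguez-Piazza \cite{LLQR} later reproved (1) and (2) and
strengthened (2) to all Schatten classes. Like these constructions,
ours follows Carleson \cite{C} in summing a series of potentials. With
the potentials of Lemma \ref{block}, continuity needs no modification,
and (3) only requires the numbers $M$ to grow fast enough.

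\begin{thm}\label{sharp}
Let $E\subset\TT$ be closed and nonempty, with $\caap(E)=0$, and let
$h:[1,\infty)\to[1,\infty)$ be a measurable function tending to
$\infty$ at $\infty$. Then some $\varphi\in A(\DD)\cap\cD$ with
$\varphi(\DD)\subset\DD$ has the following properties:
\begin{enumerate}
\item $E_\varphi(1)=E$;
\item $C_\varphi$ is Hilbert--Schmidt on $\cD$;
\item for every $s_0\in(0,1)$,
$$
\int_{s_0}^1\frac{\caap(E_\varphi(s))}{1-s}\,\log\frac1{1-s}\;
h\Big(\frac1{1-s}\Big)\,ds=\infty.
$$
\end{enumerate}
\end{thm}

\begin{proof}
For each $k\ge1$, take $M_k$, $f_k$, $K_k$ from Lemma \ref{block} and
set
$$
\varepsilon_k=\frac{2^{-k}}{\sqrt{M_k}},\qquad
x_k=\frac{\varepsilon_kM_k}2=2^{-k-1}\sqrt{M_k}.
$$
We choose $M_k$ so large that $x_k\ge k$ and that $h(e^x)\ge4^k$ for
all $x\ge x_k/2$. In particular $M_k\ge4$, so
$\sum\varepsilon_k\le1/2$. Define
$$
f=\sum_{k\ge1}\varepsilon_kf_k,\qquad\varphi=1-e^{-f}.
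$$

By (b), the series converges uniformly on compact subsets of
$\overline\DD\setminus E$, and its sum satisfies $|\Im f|\le\pi/4$ and
$\Re f\ge\varepsilon_k\Re f_k>0$ for every $k$. By (c) and the
continuity of $f_k$, we have $\liminf_{z\to\zeta}\Re f(z)\ge x_k$ for
all $\zeta\in E$ and all $k$. Thus $\Re f\to\infty$ at each point of
$E$, and $\varphi$ extends continuously to $\overline\DD$ with
$\varphi=1$ on $E$. On $\overline\DD\setminus E$,
\begin{equation}\label{modulus}
1-|\varphi|^2=e^{-\Re f}\big(2\cos(\Im f)-e^{-\Re f}\big)
\ge(\sqrt2-1)\,e^{-\Re f}>0.
\end{equation}
Hence $\varphi\in A(\DD)$, $\varphi(\DD)\subset\DD$ and
$E_\varphi(1)=E$.

By (a), $\cD(f)^{1/2}\le\sum\varepsilon_k\sqrt{M_k}=1$. Since
$|\varphi'|=e^{-\Re f}|f'|$, inequality \eqref{modulus} gives
$$
\cD(\varphi)\le\cH(\varphi)\le(\sqrt2-1)^{-2}\,\cD(f)<\infty.
$$
So $\varphi\in\cD$ and $C_\varphi$ is Hilbert--Schmidt.

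Finally, (c) shows that $|1-\varphi|\le e^{-x_k}$ on $K_k$. Therefore
$c_\varphi(x)\ge\caap(K_k)\ge1/(4M_k)$ for $x\le x_k$, and
$$
\int_{x_k/2}^{x_k}c_\varphi(x)\,x\,h(e^x)\,dx
\ge\frac1{4M_k}\cdot\frac{3x_k^2}8\cdot4^k=\frac3{128}.
$$
As $x_k\to\infty$, the integral of $c_\varphi(x)\,x\,h(e^x)$ diverges
at infinity. In the variable $s$, this is the last assertion of the
theorem.
\end{proof}

\begin{rem}\label{remarks}
\

1. In \cite{EKSY} the energy is defined without the term $1$, which
replaces $\caap$ by $\caap/(1-\caap)$. This quantity is at least
$\caap$, and it is at most $2\caap$ when $\caap\le1/2$. So the null
sets are the same, and Theorem \ref{sharp} carries over. Since
\eqref{condition} forces $\caap(E_\varphi(s))\to0$ as $s\to1$, the
convergence of \eqref{condition} at $s=1$ carries over too. With that
normalization the condition has to be read as convergence at $s=1$,
because $\TT$ then has infinite capacity (consider $\varphi(z)=z/2$).
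Likewise, the hypothesis $E\ne\emptyset$ is implicit in \cite{EKSY}: if
$\varphi\in A(\DD)$ has no contact point, then $E_\varphi(s)$ is empty
for $s$ near $1$.

\medskip

2. The same construction gives the Hardy space result
\cite[Theorem 3.1]{EKSY}. Let $E$ be closed, nonempty and of Lebesgue
measure zero, and use the kernel $1/(1-rz\bar\xi)$ in place of
$\log\big(e/(1-rz\bar\xi)\big)$. Then
$I_r(\mu)=\sum_{n\ge0}r^n|\widehat\mu(n)|^2$, and $M_r\to\infty$
because no probability measure on $E$ has a density in $L^2$. The
potentials satisfy $\|f_k\|_{H^2}^2\le M_k$, $\Re f_k>0$ and
$|f_k|\le2/\dist(\cdot,E)$, and $\Re f_k\ge M_k$ on $E$ by
\eqref{variation}. With $f=\sum\varepsilon_kf_k\in H^2$ as above, the
map $\varphi=f/(1+f)$ lies in $A(\DD)$ and has $E_\varphi(1)=E$. Since
$(1-|\varphi|^2)^{-1}\le|1+f|^2$ on $\TT\setminus E$, the series
$\sum_n\|\varphi^n\|_{H^2}^2$ converges. Thus $C_\varphi$ is
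Hilbert--Schmidt on $H^2$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg,
\emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{BEKM} H. Benazzouz, O. El-Fallah, K. Kellay and H. Mahzouli,
Contact points and Schatten composition operators, arXiv:1402.5550.

\bibitem{B} A. Beurling, Ensembles exceptionnels,
\emph{Acta Math.} 72 (1940), 1--13.

\bibitem{BC} L. Brown and W. Cohn, Some examples of cyclic vectors in
the Dirichlet space, \emph{Proc. Amer. Math. Soc.} 95 (1985), 42--46.

\bibitem{C} L. Carleson, \emph{Selected Problems on Exceptional Sets},
Van Nostrand, Princeton, 1967.

\bibitem{CH1} N. Chalmoukis and M. Hartz, Totally null sets and
capacity in Dirichlet type spaces, arXiv:2007.01569.

\bibitem{CH2} N. Chalmoukis and M. Hartz, Potential theory and boundary
behavior in the Drury--Arveson space, arXiv:2410.07773.

\bibitem{EKMR1} O. El-Fallah, K. Kellay, J. Mashreghi and T. Ransford,
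A self-contained proof of the strong-type capacitary inequality for the
Dirichlet space, in \emph{Complex Analysis and Potential Theory},
CRM Proc. Lecture Notes 55, Amer. Math. Soc., 2012.

\bibitem{EKMR} O. El-Fallah, K. Kellay, J. Mashreghi and T. Ransford,
\emph{A Primer on the Dirichlet Space}, Cambridge University Press,
2014.

\bibitem{EKR} O. El-Fallah, K. Kellay and T. Ransford, Cyclicity in the
Dirichlet space, \emph{Ark. Mat.} 44 (2006), 61--86.

\bibitem{EKSY} O. El-Fallah, K. Kellay, M. Shabankhah and H. Youssfi,
Level sets and composition operators on the Dirichlet space,
\emph{J. Funct. Anal.} 260 (2011), 1721--1733. Theorem numbers refer to
arXiv:1003.5059.

\bibitem{GG} E. A. Gallardo-Guti\'errez and M. J. Gonz\'alez,
Exceptional sets and Hilbert--Schmidt composition operators,
\emph{J. Funct. Anal.} 199 (2003), 287--300.

\bibitem{LLQR} P. Lef\`evre, D. Li, H. Queff\'elec and
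L. Rodr\'iguez-Piazza, Compact composition operators on the Dirichlet
space and capacity of sets of contact points,
\emph{J. Funct. Anal.} 264 (2013), 895--919.

\bibitem{M} V. G. Maz'ya, \emph{Sobolev Spaces}, Springer, Berlin,
1985.

\end{thebibliography}

\end{document}
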